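\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ld}{\lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Focusing Gibbs measures in general traps]
{Focusing Gibbs measures in general traps:\\ a short proof by change of chemical potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Dinh, Rougerie, Tolomeo and Wang (2023) on the normalizability of focusing Gibbs measures with potential $|x|^s$ and a mass cut-off, on the line and for radial fields in higher dimensions. All cases follow from one tail estimate for the $L^p$ norm of the Gaussian field. After a large chemical potential is added to the covariance operator's inverse, the upper bound is Gaussian concentration and the lower bound is one deterministic shift. The only spectral input is an elementary pointwise estimate for the Green function. For $1<s<2$ the proof also computes the critical coupling constant and shows that it does not depend on the cut-off, a point those authors left open.
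\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge1$, $s>1$, $p>2$ and $\alpha>0$, and consider the trapped focusing Schr\"odinger equation
\[
\mathrm{i}\partial_t u=\cL u-\alpha|u|^{p-2}u,\qquad \cL=-\Delta+|x|^s,
\]
on $\R^d$. When $d\ge2$, the operator $\cL$ is always restricted to radial functions. The Gibbs measure of this equation with mass cut-off $K>0$ is
\begin{equation}\label{gibbs}
d\rho_K(u)=\cZ_K^{-1}\,\ind_{\{|M(u)|\le K\}}\,e^{\frac{\alpha}{p}\|u\|_p^p}\,d\mu(u).
\end{equation}
Here $\mu$ is the Gaussian measure with formal density $e^{-\frac12\langle\cL u,u\rangle}$, and $M(u)$ is the $L^2$ mass, Wick-ordered if $s\le2$. The question is whether the normalizing constant $\cZ_K$ is finite.

For $s\neq2$, Dinh, Rougerie, Tolomeo and Wang \cite{DRTW} showed that the answer changes at the exponent
\begin{equation}\label{pc}
p_c=2+\frac{4s}{(d-1)s+2}\quad\text{if }1<s<2,
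\qquad\qquad
p_c=2+\frac4d\quad\text{if }s>2,
\end{equation}
and that at $p=p_c$ it depends on the size of $\alpha$. We prove their two theorems by a single short argument.

\subsection{Known results and motivation}

Measures of the form \eqref{gibbs} go back to Lebowitz, Rose and Speer \cite{LRS88} and Bourgain \cite{Bou94}, who worked on the circle. There the critical exponent is $p=6$, and Oh, Sosoe and Tolomeo \cite{OST22} proved normalizability up to and including the mass of the ground state. Away from that endpoint, Liang and Wang \cite{LW22} and Tolomeo and Weber \cite{TW23} gave shorter proofs based on the Bou\'e--Dupuis variational formula. Recently Zhang, Zhao and Zong \cite{ZZZ26} found two-term tail asymptotics for the potential energy of this model, using coordinates near the soliton manifold.

In the harmonic trap $s=2$, focusing measures were constructed by Burq, Thomann and Tzvetkov \cite{BTT13} and by Deng \cite{Den12}. Robert, Seong, Tolomeo and Wang \cite{RSTW22} showed that they exist exactly when $p<2+\frac4d$. Greco and Wang \cite{GW26} treated the critical power with a coupling that vanishes as the frequency cut-off is removed. These last two papers also rest on the Bou\'e--Dupuis formula.

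For other traps the eigenfunctions are not explicit. Lewin, Nam and Rougerie \cite{LNR18} and Dinh and Rougerie \cite{DR23} dealt with this in one dimension by estimating the diagonal of the Green function instead. To our knowledge, the only proof of the full dichotomy is that of \cite{DRTW}. It has three parts:
\begin{itemize}
\item resolvent bounds, from the Bessel heat kernel, a Lieb--Thirring inequality, Schatten-norm estimates and, for $d=2$, a fractional Hardy inequality;
\item a Weyl law for the radial operator, from coherent states;
\item a stochastic control problem, analysed separately in each regime, with trial drifts built from stochastic differential equations.
\end{itemize}
Below, the first two parts are replaced by a calculus estimate (Lemma~\ref{LEM:green}), and the third by an explicit change of Gaussian measure (Lemma~\ref{LEM:tilt}).

\subsection{Measure construction and main results}

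From now on $s\ne2$. The form domain $\cH^1$ of $\cL$ consists of the functions $f\in H^1(\R^d)$, radial if $d\ge2$, with $|x|^{s/2}f\in L^2$. It embeds compactly in $L^2$. Hence $\cL$ has an orthonormal basis of real eigenfunctions $(e_n)_{n\ge0}$, with eigenvalues $\ld_n^2$, where $0<\ld_0\le\ld_1\le\cdots$. We write
\[
u=\sum_{n\ge0}c_n(u)e_n,\qquad u_N=\sum_{n\le N}c_n(u)e_n .
\]
The measure $\mu$ is the law of $\sum_n\ld_n^{-1}g_ne_n$, where the real and imaginary parts of the $g_n$ are independent $\mathcal N(0,1)$ variables. Put $\chi=1$ if $s<2$ and $\chi=0$ if $s>2$, and define
\begin{equation}\label{mass}
M_N(u)=\sum_{n\le N}\Big(|c_n(u)|^2-\frac{2\chi}{\ld_n^2}\Big),\qquad M(u)=\lim_{N\to\infty}M_N(u).
\end{equation}
Thus $M_N(u)$ is $\int{:}|u_N|^2{:}\,dx$ if $s<2$ and $\|u_N\|_2^2$ if $s>2$. We shall see that, almost surely, $M(u)$ exists and $u\in L^p$, provided
\begin{equation}\label{range}
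p>\max\Big\{2,\frac{4d}{2d-2+s}\Big\}\qquad\text{and}\qquad(d-2)p<2d .
\end{equation}
Set
\[
F_N=\ind_{\{|M_N|\le K\}}e^{\frac\alpha p\|u_N\|_p^p},\qquad
F=\ind_{\{|M|\le K\}}e^{\frac\alpha p\|u\|_p^p},\qquad
\cZ_{K,N}=\int F_N\,d\mu,\qquad \cZ_K=\int F\,d\mu .
\]
The truncated Gibbs measure is $d\rho_{K,N}=\cZ_{K,N}^{-1}F_N\,d\mu$.

The thresholds involve the ground state, about which we use the following classical facts \cite{Nag41,Wei83,BL83}. If $p>2$ and $(d-2)p<2d$, then
\begin{equation}\label{S}
S=\inf_{0\ne f\in H^1(\R^d)}\frac{\|\nabla f\|_2^2+\|f\|_2^2}{\|f\|_p^2}
\end{equation}
is positive, and is attained at a positive, radial, exponentially decaying solution $Q$ of $-\Delta Q+Q=Q^{p-1}$. This function optimizes the Gagliardo--Nirenberg--Sobolev inequality. For $p=2+\frac4d$ the best constant in that inequality is $\frac p2\|Q\|_2^{2-p}$, so $\|Q\|_2$ is normalized as in \cite[Section 5.1]{DRTW}. Finally, for $1<s<2$, let
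\begin{equation}\label{mds}
m_{d,s}=\nu\int_0^\infty\Big(\frac1{\sqrt{r^s}}-\frac1{\sqrt{r^s+1}}\Big)dr\in(0,\infty),
\qquad
\nu=\begin{cases}2&\text{if }d=1,\\ 1&\text{if }d\ge2.\end{cases}
\end{equation}

\begin{theorem}[\textbf{Subharmonic traps}]\label{THM:sub}\mbox{}\\
Let $d\ge1$, $1<s<2$ and $\alpha,K>0$, and let $p_c$ be given by \eqref{pc}.
\begin{itemize}
\item[\textup{(i)}] \textup{(subcritical case)} Let $\frac{4d}{2d-2+s}<p<p_c$. For every $1\le\gamma<\infty$, the sequence $F_N$ is bounded in $L^\gamma(\mu)$ and converges there to $F$. Moreover $0<\cZ_K<\infty$, and $\rho_{K,N}$ converges in total variation to the probability measure $\rho_K\ll\mu$.
\item[\textup{(ii)}] \textup{(critical case)} Let $p=p_c$ and
\[
\alpha_0=\bigg(\frac{\|Q\|_2^2}{m_{d,s}}\bigg)^{\frac{p-2}2}.
\]
\begin{itemize}
\item[\textup{(a)}] If $\alpha<\alpha_0$, then $0<\cZ_K<\infty$ and $\rho_{K,N}\to\rho_K$ in total variation.
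\item[\textup{(b)}] If $\alpha>\alpha_0$, then $\cZ_K=\infty$ and $\cZ_{K,N}\to\infty$.
\end{itemize}
\item[\textup{(iii)}] \textup{(supercritical case)} If $p>p_c$ and $(d-2)p<2d$, then $\cZ_K=\infty$ and $\cZ_{K,N}\to\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}[\textbf{Superharmonic traps}]\label{THM:super}\mbox{}\\
Let $d\ge1$, $s>2$ and $\alpha,K>0$.
\begin{itemize}
\item[\textup{(i)}] \textup{(subcritical case)} For $2<p<2+\frac4d$, $\cZ_K$ is finite.
\item[\textup{(ii)}] \textup{(critical case)} For $p=2+\frac4d$, $\cZ_K$ is finite when $\alpha^{d/2}K<\|Q\|_2^2$ and infinite when $\alpha^{d/2}K>\|Q\|_2^2$.
\item[\textup{(iii)}] \textup{(supercritical case)} For $p>2+\frac4d$ with $(d-2)p<2d$, $\cZ_K$ is infinite.
\end{itemize}
\end{theorem}

\begin{remark}
These statements contain Theorems 1.3 and 1.4 of \cite{DRTW}, and Theorem~\ref{THM:sub} says more in two respects. First, the critical coupling in \cite{DRTW} is an unspecified function $\alpha_0(K)$, bounded above and away from zero, and Remark 1.1 there leaves open whether it depends on $K$. It does not. Second, the subcritical case is stated there for $p>\frac4s$. For $s<2$ we have $\frac{4d}{2d-2+s}\le\frac4s$, with equality only if $d=1$. As in \cite{DRTW}, no claim is made exactly at the critical coupling.
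\end{remark}

\begin{remark}\label{REM:range}
Every exponent in the two theorems satisfies \eqref{range}. For the second condition, note that $p_c\le2+\frac4d$. The first reduces to $p>2$ when $s>2$, while for $1<s<2$
\[
0<\frac{4d}{2d-2+s}-2=\frac{4-2s}{2d-2+s}<\frac{2}{2d-1}\le\frac4{d+1}<p_c-2 .
\]
\end{remark}

Both theorems follow from the tail estimate
\begin{equation}\label{tail}
\mu\big(|M|\le K,\ \|u\|_p>t\big)=e^{-(I+o(1))t^q}\qquad(t\to\infty),
\end{equation}
with explicit $q$ and $I$, by comparing $It^q$ with $\frac\alpha pt^p$. To prove it, we pass to the Gaussian measure $\mu_\om$ of $\cL+\om$, whose density with respect to $\mu$ is a function of $M$ alone. Under $\mu_\om$ the $L^p$ norm has small fluctuations when $\om$ is large, and this gives the upper bound. The mass is also lower under $\mu_\om$. Filling the room left below the cut-off with a ground state of width $\om^{-1/2}$ gives the lower bound, with the same value of $\om$. The two kinds of trap differ only in the size of this room, which tends to $K$ if $s>2$ and grows like $m_{d,s}\om^{1/s-1/2}$ if $s<2$.

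Several of these ideas have earlier sources. The change of measure is Cram\'er's exponential tilting, applied to the mass. The picture of a soliton on top of a Gaussian background appears in Chatterjee's work on the discrete equation \cite{Cha14}. Concentrating ground states are used in \cite{LRS88,OST22,LW22,DRTW}, and balancing a negative Wick mass against a concentrated profile is the mechanism of divergence in \cite{OOT,RSTW22,DRTW}. Working with the diagonal of the Green function comes from \cite{LNR18,DR23}, and our upper bounds for it are weighted forms of Strauss's radial lemma \cite{Str77}. Beyond basic analysis and probability, we quote only the above facts about $Q$ and the two classical Gaussian inequalities of Lemma~\ref{LEM:gauss}.

\smallskip
\noindent\textbf{Notation.} We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$. The parameters $d,s,p,K$ are fixed and \eqref{range} is assumed. Constants implicit in $\lesssim$, $O(\cdot)$ and $o(\cdot)$ depend only on these parameters, and never on $N$.

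\smallskip
Section~\ref{SEC:op} contains the estimates for the Green function, and Section~\ref{SEC:tilt} the change of measure. In Section~\ref{SEC:proof} we prove \eqref{tail} and deduce the theorems.

\section{The radial Schr\"odinger operator with a trap}\label{SEC:op}

For $\om\ge0$, $f\in\cH^1$ and $x\ne0$, let
\[
\cE_\om(f)=\int_{\R^d}|\nabla f|^2+(|x|^s+\om)|f|^2\,dx,
\qquad
G_\om(x)=\sum_{n\ge0}\frac{e_n(x)^2}{\ld_n^2+\om}.
\]
By the one-dimensional Sobolev embedding, $f\mapsto f(x)$ is a bounded functional on $\cH^1$. The functions $(\ld_n^2+\om)^{-1/2}e_n$ form an orthonormal basis of $(\cH^1,\cE_\om)$, so Parseval's identity gives
\begin{equation}\label{sup}
G_\om(x)=\sup_{0\ne f\in\cH^1}\frac{|f(x)|^2}{\cE_\om(f)} .
\end{equation}
By density, the supremum may be restricted to smooth compactly supported $f$. It depends only on $|x|$, also when $d=1$. We define
\[
h_\om(r)=\sigma r^{d-1}G_\om(x),\qquad r=|x|,
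\]
where $\sigma=|\mathbb S^{d-1}|$ if $d\ge2$ and $\sigma=1$ if $d=1$. Radial functions are identified with their profiles.

\subsection{Pointwise properties of the resolvent}

The Green function of $-\partial_r^2+k^2$ on $\R$ equals $\frac1{2k}$ on the diagonal. The next lemma says that freezing the potential gives a good approximation.

\begin{lemma}[\textbf{Diagonal of the Green function}]\label{LEM:green}\mbox{}\\
Let $\om\ge0$, $r>0$ and $k=\sqrt{r^s+\om}$. Then
\begin{equation}\label{green}
0\le h_\om(r)\le\frac1k
\qquad\text{and}\qquad
\Big|h_\om(r)-\frac1{2k}\Big|\le\frac{d+s}{2rk^2}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. Upper bounds.} For $y>0$ let $w(y)=kr^{d-1}\min\{1,y/r\}^{d+s}$. Since $k^2\min\{1,y/r\}^s\le y^s+\om$, we have
\[
w(y)\le y^{d-1}\sqrt{y^s+\om},
\qquad
0\le w'(y)\le\frac{d+s}{rk}\,y^{d-1}(y^s+\om)\quad(y\neq r).
\]
For smooth compactly supported $f\in\cH^1$ it follows that
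\[
\sigma\int_0^\infty 2w|f||f'|\,dy\le\cE_\om(f),
\qquad
\sigma\int_0^r w'|f|^2\,dy\le\frac{d+s}{rk}\,\cE_\om(f).
\]
As $w(0)=0$ and $w$ is constant on $[r,\infty)$, we have the two identities
\[
kr^{d-1}|f(r)|^2=-\int_r^\infty w\,(|f|^2)'\,dy,
\qquad
kr^{d-1}|f(r)|^2=\int_0^r \big(w\,(|f|^2)'+w'|f|^2\big)\,dy .
\]
By \eqref{sup}, the first gives $kh_\om(r)\le1$, and their sum gives $2kh_\om(r)\le1+\frac{d+s}{rk}$.

\textbf{Step 2. Lower bound.} We show that $h_\om(r)\ge\frac1{2k}-\frac{d+s}{4rk^2}$. This is trivial unless $2kr>d+s$. In that case, test \eqref{sup} with $f(y)=e^{-k|y-r|}$, where $y\in\R$ if $d=1$ and $y$ is the radial variable otherwise. Using $|y|\le re^{|y-r|/r}$, we find
\[
\frac{\cE_\om(f)}\sigma
\le\int_\R(k^2+|y|^s+\om)|y|^{d-1}e^{-2k|y-r|}\,dy
\le2k^2r^{d-1}\int_\R e^{-(2k-\frac{d+s}r)|y-r|}\,dy
=\frac{4k^2r^{d-1}}{2k-\frac{d+s}r}.
\]
Since $f(r)=1$, this is the claim.
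\end{proof}

\begin{lemma}[\textbf{Integrability of the Green function}]\label{LEM:Lp}\mbox{}\\
Under \eqref{range}, we have $G_0\in L^{p/2}(\R^d)$.
\end{lemma}

\begin{proof}
By \eqref{green}, $G_0(x)\lesssim|x|^{1-d-s/2}$. Hence $G_0^{p/2}$ is integrable on $\{|x|\ge1\}$, because $p>\frac{4d}{2d-2+s}$. Next, for smooth compactly supported $f\in\cH^1$,
\[
r^{d-1}|f(r)|^{\frac{p+2}2}
\lesssim\int_r^\infty|f|^{\frac p2}|f'|\,y^{d-1}dy
\lesssim\|f\|_p^{\frac p2}\|\nabla f\|_2
\lesssim\cE_0(f)^{\frac{p+2}4},
\]
by \eqref{S} and $\ld_0^2\|f\|_2^2\le\cE_0(f)$. So \eqref{sup} gives $G_0(x)^{p/2}\lesssim|x|^{-2p(d-1)/(p+2)}$. This is integrable on $\{|x|\le1\}$, because $(d-2)p<2d$.
\end{proof}

\subsection{Asymptotics of the trace}

The following lemma takes the place of Weyl's law.

\begin{lemma}[\textbf{Trace of the resolvent}]\label{LEM:trace}\mbox{}\\
If $s>2$, then $\sum_n\ld_n^{-2}<\infty$. If $1<s<2$, then, uniformly in $\om>0$,
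\begin{equation}\label{trace}
2\sum_{n\ge0}\Big(\frac1{\ld_n^2}-\frac1{\ld_n^2+\om}\Big)=m_{d,s}\,\om^{\frac1s-\frac12}+O(1).
\end{equation}
In both cases $\sum_n\ld_n^{-4}<\infty$.
\end{lemma}

\begin{proof}
If $s>2$, then $\sum_n\ld_n^{-2}=\int G_0\,dx$ is finite, since $G_0$ is locally integrable by Lemma~\ref{LEM:Lp} and $G_0(x)\lesssim|x|^{1-d-s/2}$.

Let $s<2$. By Tonelli's theorem, the left-hand side of \eqref{trace} equals $2\nu\int_0^\infty(h_0-h_\om)\,dr$. By \eqref{green}, for all $\om\ge0$,
\[
\big|2h_\om(r)-(r^s+\om)^{-1/2}\big|\le\min\big\{r^{-s/2},(d+s)r^{-1-s}\big\},
\]
and the right-hand side is integrable on $(0,\infty)$. Up to $O(1)$ we are left with
\[
\nu\int_0^\infty\big(r^{-s/2}-(r^s+\om)^{-1/2}\big)\,dr=m_{d,s}\,\om^{\frac1s-\frac12}.
\]
Taking $\om=1$ in \eqref{trace} gives $\sum_n\ld_n^{-2}(\ld_n^2+1)^{-1}<\infty$, whence the last assertion.
\end{proof}

\section{Chemical potential formulation}\label{SEC:tilt}

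For $\om\ge0$, let $\mu_\om$ be the law of $\sum_n(\ld_n^2+\om)^{-1/2}g_ne_n$, so that $\mu_0=\mu$. Since $\sum_n\ld_n^{-4}<\infty$, this series converges almost surely in the dual of $\cH^1$, hence as a distribution. We write $\E_\om$ and $\Var_\om$ for the mean and variance under $\mu_\om$.

\subsection{Preliminary estimates}

\begin{lemma}[\textbf{Potential energy and mass of the Gaussian field}]\label{LEM:field}\mbox{}\\
Let $\om\ge0$.
\begin{itemize}
\item[\textup{(i)}] We have $\E_\om\|u-u_N\|_p^p\to0$. There is a constant $C_0$, independent of $N$ and $\om$, such that $\E_\om\|u_N\|_p\le C_0$ and $\E_\om\|u\|_p\le C_0$.
\item[\textup{(ii)}] $M_N$ converges $\mu_\om$-almost surely and in $L^2(\mu_\om)$. Its limit $M$ has no atoms, and $\Var_\om M\to0$ as $\om\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For a finite set $J$ of indices and fixed $x$, the sum $\sum_{n\in J}c_ne_n(x)$ is a complex Gaussian variable. Therefore
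\[
\E_\om\Big\|\sum_{n\in J}c_ne_n\Big\|_p^p
=\E|g_0|^p\int_{\R^d}\Big(\sum_{n\in J}\frac{e_n^2}{\ld_n^2+\om}\Big)^{p/2}dx
\le\E|g_0|^p\int_{\R^d}G_0^{p/2}\,dx .
\]
By Lemma~\ref{LEM:Lp} and dominated convergence, $u_N$ is uniformly bounded and Cauchy in $L^p(\mu_\om;L^p(\R^d))$.

(ii) The terms of \eqref{mass} are independent, with means $2(\ld_n^2+\om)^{-1}-2\chi\ld_n^{-2}$ and variances $4(\ld_n^2+\om)^{-2}$. Both are summable by Lemma~\ref{LEM:trace}. This gives the convergence of $M_N$, and $\Var_\om M\to0$ by dominated convergence. Finally, $M$ is the sum of $|c_0|^2$, which has a density, and an independent variable.
\end{proof}

\begin{lemma}[\textbf{Two classical Gaussian inequalities}]\label{LEM:gauss}\mbox{}
\begin{itemize}
\item[\textup{(i)}] If $g$ is a standard Gaussian vector in $\R^n$ and $\Psi:\R^n\to\R$ is $L$-Lipschitz, then $\mathbb P\big(\Psi(g)>\E\Psi(g)+\tau\big)\le e^{-\tau^2/(2L^2)}$ for all $\tau>0$.
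\item[\textup{(ii)}] If $f\in\cH^1$ and $A=-A$ is measurable, then $\mu_\om(f+A)\ge e^{-\frac12\cE_\om(f)}\mu_\om(A)$.
\end{itemize}
\end{lemma}

Part (i) is the Gaussian concentration inequality \cite[Theorem 5.6]{BLM13}. Part (ii) is Borell's shift inequality. It follows from the Cameron--Martin formula \cite[Section 2.4]{Bog98},
\[
\mu_\om(f+A)=e^{-\frac12\cE_\om(f)}\,\E_\om\big[\ind_Ae^{-X}\big],
\qquad X(v)=\re\sum_n(\ld_n^2+\om)c_n(v)\overline{c_n(f)},
\]
because $X$ is odd, so that $e^{-X}$ may be replaced by $\cosh X\ge1$.

\subsection{The change of measure and its cost}

To treat both kinds of trap at once, we set
\begin{equation}\label{km}
(\kappa,m)=\Big(\frac12+\frac1s,\ m_{d,s}\Big)\quad\text{if }1<s<2,
\qquad\qquad
(\kappa,m)=(1,K)\quad\text{if }s>2.
\end{equation}
Then $1\le\kappa<\frac32$ and $p_c=2+\frac4{d+2\kappa-2}$. For $N\le\infty$ define
\[
\Phi_N(\om)=\frac{\om K}2+\sum_{n\le N}\Big(\frac{\chi\om}{\ld_n^2}-\log\Big(1+\frac\om{\ld_n^2}\Big)\Big),
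\qquad \Phi=\Phi_\infty,\qquad M_\infty=M.
\]
By Lemma~\ref{LEM:trace}, the series and its termwise derivative converge locally uniformly on $[0,\infty)$.

\begin{lemma}[\textbf{Change of chemical potential}]\label{LEM:tilt}\mbox{}\\
Let $N\le\infty$ and $\om\ge0$, and let $A$ be an event depending only on $(c_n)_{n\le N}$. Then
\begin{equation}\label{tilt}
\mu(A)=e^{\Phi_N(\om)}\,\E_\om\Big[\ind_A\,e^{-\frac\om2(K-M_N)}\Big].
\end{equation}
Moreover, as $\om\to\infty$,
\begin{gather}
K-\E_\om M=2\Phi'(\om)=(m+o(1))\,\om^{\kappa-1},\label{room}\\
\Phi(\om)=\Big(\frac m{2\kappa}+o(1)\Big)\om^\kappa,
\qquad
\sup_N\Phi_N(\om)\le\Big(\frac m{2\kappa}+o(1)\Big)\om^\kappa.\label{cost}
\end{gather}
\end{lemma}

\begin{proof}
For $N<\infty$, the density of $\mu_\om$ with respect to $\mu$ in the variables $(c_n)_{n\le N}$ is
\[
D_N=\prod_{n\le N}\Big(1+\frac\om{\ld_n^2}\Big)e^{-\frac\om2|c_n|^2}=e^{\frac\om2(K-M_N)-\Phi_N(\om)},
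\]
which is \eqref{tilt}. The $D_N$ converge $\mu$-almost surely to $D_\infty=e^{\frac\om2(K-M)-\Phi(\om)}>0$. They also converge in $L^1(\mu)$, because $\int D_N^2\,d\mu=e^{\Phi_N(2\om)-2\Phi_N(\om)}$ is bounded in $N$. Hence $d\mu_\om=D_\infty\,d\mu$, which is \eqref{tilt} for $N=\infty$.

Both $K-\E_\om M$ and $2\Phi'(\om)$ equal
\[
K+2\sum_{n\ge0}\Big(\frac\chi{\ld_n^2}-\frac1{\ld_n^2+\om}\Big).
\]
So \eqref{room} follows from \eqref{trace} if $s<2$, and from dominated convergence if $s>2$. Integrating gives the first part of \eqref{cost}. For the second, note that $\Phi_N\le\Phi$ if $s<2$, and $\Phi_N(\om)\le\om K/2$ if $s>2$.
\end{proof}

\section{Subharmonic and superharmonic potentials}\label{SEC:proof}

Let $a=1-\frac d2+\frac dp$, which lies in $(0,1)$ by \eqref{range}. Rescaling \eqref{S} gives, for $f\in\cH^1$ and $\om>0$,
\begin{equation}\label{sob}
S\om^a\|f\|_p^2\le\|\nabla f\|_2^2+\om\|f\|_2^2\le\cE_\om(f).
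\end{equation}
For $f=Q$ the first inequality is an equality at $\om=1$, so the $\om$-derivatives of its two sides agree there. Also $\|\nabla Q\|_2^2+\|Q\|_2^2=\|Q\|_p^p$ by the equation for $Q$, so that $S=\|Q\|_p^{p-2}$. Therefore
\begin{equation}\label{poho}
\|Q\|_2^2=aS\|Q\|_p^2=a\big(\|\nabla Q\|_2^2+\|Q\|_2^2\big)=aS^{\frac p{p-2}}.
\end{equation}

The constants in \eqref{tail} are
\begin{equation}\label{qI}
q=\frac{2\kappa}{\kappa-a},\qquad I=\frac m{aq}\Big(\frac{aS}m\Big)^{q/2}.
\end{equation}
In both halves of the proof, the chemical potential $\om$ is tied to the level $t$ by
\begin{equation}\label{choice}
aSt^2=m\,\om^{\kappa-a}.
\end{equation}
This value maximizes $\frac12S\om^at^2-\frac m{2\kappa}\om^\kappa$. It tends to infinity with $t$, and
\begin{equation}\label{algebra}
\frac12S\om^at^2=\frac m{2a}\om^\kappa,
\qquad
\frac m{2a}\om^\kappa-\frac m{2\kappa}\om^\kappa=It^q.
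\end{equation}

\subsection{Normalizability: the upper bound}

\begin{lemma}[\textbf{Upper tail bound}]\label{LEM:upper}\mbox{}\\
As $t\to\infty$,
\[
\sup_{N<\infty}\mu\big(|M_N|\le K,\ \|u_N\|_p>t\big)\le e^{-(I+o(1))t^q}.
\]
\end{lemma}

\begin{proof}
Under $\mu_\om$, the variable $\|u_N\|_p$ has the law of $\Psi(g_0,\dots,g_N)$, where
\[
\Psi(z)=\Big\|\sum_{n\le N}\frac{z_ne_n}{\sqrt{\ld_n^2+\om}}\Big\|_p,\qquad z\in\mathbb C^{N+1}=\R^{2N+2}.
\]
The function inside the norm has $\cE_\om=|z|^2$. By \eqref{sob}, $\Psi$ is therefore $(S\om^a)^{-1/2}$-Lipschitz, and its mean is at most $C_0$. For $t>C_0$, formula \eqref{tilt} and Lemma~\ref{LEM:gauss}(i) give
\[
\mu\big(|M_N|\le K,\ \|u_N\|_p>t\big)
\le e^{\Phi_N(\om)}\mu_\om\big(\|u_N\|_p>t\big)
\le\exp\Big(\Phi_N(\om)-\frac12S\om^a(t-C_0)^2\Big).
\]
The lemma now follows from \eqref{cost} and \eqref{algebra}.
\end{proof}

\subsection{Non-normalizability: the lower bound}

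\begin{lemma}[\textbf{Lower tail bound}]\label{LEM:lower}\mbox{}\\
As $t\to\infty$,
\[
\mu\big(|M|\le K,\ \|u\|_p>t\big)\ge e^{-(I+o(1))t^q}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. The profile.} Let $t$ be large, and define $\delta>0$ by
\[
\delta^2=4\Big(\Var_\om M+\frac{8\Phi'(\om)}\om\Big).
\]
Then $\delta\to0$ as $t\to\infty$, by Lemma~\ref{LEM:field}(ii), \eqref{room} and $\kappa<2$. Let $f(x)=\beta Q(\sqrt\om\,x)$, with $\beta>0$ chosen so that
\[
\|f\|_2^2=2\Phi'(\om)-2\delta=(m+o(1))\,\om^{\kappa-1}.
\]
By scaling, \eqref{poho} and the decay of $Q$,
\[
aS\|f\|_p^2=\om^{1-a}\|f\|_2^2,
\qquad
\cE_\om(f)=\Big(\frac\om a+O(\om^{-s/2})\Big)\|f\|_2^2.
\]
In view of \eqref{choice}, this means that
\begin{equation}\label{profile}
\|f\|_p=(1+o(1))\,t,
\qquad
\frac12\cE_\om(f)=\Big(\frac m{2a}+o(1)\Big)\om^\kappa.
\end{equation}

\textbf{Step 2. A set of typical fields.} Under $\mu_\om$, the series $\ell(v)=2\re\sum_nc_n(v)\overline{c_n(f)}$ has independent centred terms, with total variance at most $4\|f\|_2^2/\om\le8\Phi'(\om)/\om$. Let $A$ be the set of those $v$ for which $M(v)$ and $\ell(v)$ converge and
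\[
|M(v)-\E_\om M|\le\delta,\qquad|\ell(v)|\le\delta,\qquad\|v\|_p\le4C_0.
\]
Then $A=-A$. By Chebyshev's inequality, the first two conditions fail with total probability at most $\frac14$. By Markov's inequality, the third fails with probability at most $\frac14$. Thus $\mu_\om(A)\ge\frac12$.

For $v\in A$, expanding \eqref{mass} gives $M(v+f)=M(v)+\ell(v)+\|f\|_2^2$. By \eqref{room} and the choice of $\|f\|_2$,
\begin{equation}\label{window}
K-M(v+f)=2\delta-\big(M(v)-\E_\om M\big)-\ell(v)\in[0,4\delta].
\end{equation}
Also $\|v+f\|_p\ge\|f\|_p-4C_0$. Hence, for any fixed $\theta\in(0,1)$ and all large $t$,
\[
f+A\subset\big\{|M|\le K,\ \|u\|_p>\theta t\big\}.
\]

\textbf{Step 3. The shift.} By \eqref{tilt}, \eqref{window} and Lemma~\ref{LEM:gauss}(ii),
\[
\mu(f+A)\ge e^{\Phi(\om)-2\delta\om}\mu_\om(f+A)
\ge\frac12\exp\Big(\Phi(\om)-2\delta\om-\frac12\cE_\om(f)\Big).
\]
Here $\delta\om=o(\om^\kappa)$, since $\kappa\ge1$. By \eqref{cost}, \eqref{profile} and \eqref{algebra}, the right-hand side is $e^{-(I+o(1))t^q}$. Replacing $t$ by $t/\theta$, we obtain
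\[
\liminf_{t\to\infty}\,t^{-q}\log\mu\big(|M|\le K,\ \|u\|_p>t\big)\ge-I\theta^{-q}.
\]
It remains to let $\theta\to1$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{THM:sub} and \ref{THM:super}]
By Remark~\ref{REM:range}, the preceding lemmas apply in every case. From \eqref{qI},
\[
(\kappa-a)(q-p)=2\kappa+d-p\Big(\kappa-1+\frac d2\Big)=\Big(\kappa-1+\frac d2\Big)(p_c-p),
\]
so $q-p$ has the sign of $p_c-p$. If $p=p_c$, then $q=p$, and \eqref{poho} gives
\[
pI=\Big(\frac am\Big)^{\frac{p-2}2}S^{\frac p2}=\bigg(\frac{\|Q\|_2^2}m\bigg)^{\frac{p-2}2}.
\]
By \eqref{km}, this equals $\alpha_0$ if $s<2$, and $(\|Q\|_2^2/K)^{2/d}$ if $s>2$. In both theorems, the two critical regimes are therefore $\alpha<pI$ and $\alpha>pI$.

By Lemma~\ref{LEM:field}, $\|u_N\|_p\to\|u\|_p$ in $\mu$-measure, $M_N\to M$ almost surely, and $\mu(|M|=K)=0$. Hence $F_N\to F$ in $\mu$-measure. Moreover, Lemma~\ref{LEM:lower} gives
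\begin{equation}\label{Zlow}
\cZ_K\ge\exp\Big(\frac\alpha pt^p-(I+o(1))t^q\Big)\qquad(t\to\infty).
\end{equation}
In particular, $\cZ_K>0$.

\textbf{Case 1: $p<p_c$, or $p=p_c$ and $\alpha<pI$.} For $\gamma\ge1$,
\[
\int F_N^\gamma\,d\mu\le1+\int_0^\infty\gamma\alpha\,t^{p-1}e^{\frac{\gamma\alpha}pt^p}\,\mu\big(|M_N|\le K,\ \|u_N\|_p>t\big)\,dt .
\]
By Lemma~\ref{LEM:upper}, this is bounded uniformly in $N$ for all $1\le\gamma<\gamma_*$, where $\gamma_*=\infty$ if $p<p_c$ and $\gamma_*=pI/\alpha>1$ if $p=p_c$. For each such $\gamma$ the bound also holds with a larger exponent, so the $F_N^\gamma$ are uniformly integrable. Hence $F_N\to F$ in $L^\gamma(\mu)$. Taking $\gamma=1$, we get $\cZ_{K,N}\to\cZ_K\in(0,\infty)$ and $\rho_{K,N}\to\rho_K$ in total variation.

\textbf{Case 2: $p>p_c$, or $p=p_c$ and $\alpha>pI$.} The right-hand side of \eqref{Zlow} tends to infinity, so $\cZ_K=\infty$. By Fatou's lemma, $\liminf_N\cZ_{K,N}\ge\cZ_K=\infty$.
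\end{proof}

\end{document}
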